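\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fy}{\mathfrak y}
\newcommand{\D}{\mathbf D}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Rational Isoparametric Functions on Damek--Ricci Spaces]{An Elementary Proof of the Csik\'os--Horv\'ath Classification of Isoparametric Functions on Damek--Ricci Spaces}
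\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.~Csik\'os and M.~Horv\'ath determined the isoparametric functions of the form $G(v,z,t)/t$, with $G$ a polynomial, on the half-space model of a Damek--Ricci space. We give a short proof of their theorem that uses only calculus and linear algebra. A scaling argument takes the place of the theory of function fields, and the polynomial equations that remain are solved mainly by restriction to the subspace $v=0$. The same proof settles the degenerate case in which the variable $v$ is absent.
\end{abstract}
\maketitle

\section{Introduction}

The study of isoparametric hypersurfaces, that is, of families of parallel hypersurfaces with constant mean curvature, began in spaces of constant curvature. B.~Segre \cite{Segre} and \'E.~Cartan \cite{Cartan} settled the Euclidean and the hyperbolic case, and the much longer history of the spherical case is told by Q.-S.~Chi \cite{Chi}. For complex hyperbolic spaces, a complete list is due to J.~C.~D\'iaz-Ramos, M.~Dom\'inguez-V\'azquez, and V.~Sanmart\'in-L\'opez \cite{DDS}.

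The harmonic spaces of E.~Damek and F.~Ricci \cite{DR} form a larger class, which contains all non-compact symmetric spaces of rank one. In these spaces, J.~C.~D\'iaz-Ramos and M.~Dom\'inguez-V\'azquez \cite{DD} found isoparametric tubes about subgroups, and B.~Csik\'os and M.~Horv\'ath \cite{CH1} found the sphere-like hypersurfaces. In the coordinates $(v,z,t)$ of the half-space model, both families consist of level sets of functions $F=G/t$ with a polynomial numerator $G$. Csik\'os and Horv\'ath \cite{CH2} then classified all isoparametric functions of this form. Their result is Main Theorem \ref{thm:main} below.

The only proof known to us is the original one. It uses the Jacobi criterion and J.~Igusa's extension of L\"uroth's theorem \cite{Igusa} to show that $\|\nabla F\|^2$ and $\Delta F$ are polynomials of $F$. It goes on to derive recursions for the coefficients of $G$ as a polynomial of $t$, and it finds $G(v,z,0)$ by integrating three differential equations along rays, the first of which is a matrix Riccati equation. Functions of $t$ alone are treated through the minimality of focal varieties (Q.~M.~Wang \cite{Wang}, J.~Ge and Z.~Tang \cite{GT}).

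The proof given here needs none of these tools. It rests on three observations.
\begin{itemize}[leftmargin=7mm]
\item If $P=\beta\circ F$, then every curve along which $F\to+\infty$ detects the same asymptotic behavior of $\beta$. Applied to the orbits of a suitable scaling, this replaces all the field theory.
\item The inequality $|t\partial_tF|\le\|\nabla F\|$ gives $F=At+B+C/t$ at once, with $A,B,C$ independent of $t$.
\item On the subspace $v=0$, the equation for $C$ becomes the equation $\|\nabla f\|^2=4f$, which also governs $B$. Once this restriction is known, one comparison of lowest order terms replaces the three integrations.
\end{itemize}

Several ingredients are retained from \cite{CH2}: the expansion in powers of $t$, the normalization by left translations, the solution of $\|\nabla f\|^2=4f$ by orthogonal projections, the dimension count drawn from the Laplacian, and the closing computation with the operator $Q$. The scaling argument is a real-variable version of the comparison of weighted leading forms, which is a standard device in work on the Jacobian problem (see, for instance, \cite{GGV}). Everything we use is proved below, apart from the textbook formulae recalled in Section \ref{sec:prelim}.

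Section \ref{sec:reduction} states the theorem and contains the scaling argument. Section \ref{sec:trans} examines the equation for $\|\nabla F\|^2$, and Section \ref{sec:Laplace} adds the equation for $\Delta F$ and finishes the proof. Section \ref{sec:degenerate} describes how the list changes when there is no variable $v$.

\section{Preliminaries\label{sec:prelim}}

\subsection{Isoparametric functions}
We adopt the definition and the terminology of \cite{CH2}.

\begin{definition}
Let $F$ be a smooth function on a Riemannian manifold. It satisfies the \emph{Laplace condition} if $\Delta F=a\circ F$ for a continuous function $a$ on $\im F$, and the \emph{transnormality condition} if $\|\nabla F\|^2=b\circ F$ for a $\mathcal C^2$ function $b$ on $\im F$. When both conditions hold, $F$ is \emph{isoparametric}.
\end{definition}

\subsection{Damek--Ricci spaces}
Let $\fv$ and $\fz$ be Euclidean spaces of dimensions $n$ and $m$. Let $J\colon\fz\to\End(\fv)$ be a linear map such that each $J_z$ is skew-adjoint and $\|J_zv\|=\|z\|\|v\|$. Then $\fv$ is a module over the Clifford algebra of $\fz$, and its \emph{submodules} are the subspaces invariant under all $J_z$. The formula $\langle[v_1,v_2],z\rangle=\langle J_zv_1,v_2\rangle$ defines a bracket $\fv\times\fv\to\fz$. We put
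\[
\kappa=m+\tfrac n2 ,
\]
and write $\Pi_{\fw}$ for the orthogonal projection onto a subspace $\fw$.

The case $m=0$ is allowed, but we assume $n\ge1$ until Section \ref{sec:degenerate}. This hypothesis is not displayed in \cite{CH2}. We shall see in that section that the theorem requires it.

\subsection{The half-space model}
The Damek--Ricci space built from these data is the group $S=\fv\times\fz\times(0,\infty)$ with the product
\[
(v_1,z_1,t_1)(v_2,z_2,t_2)=\bigl(v_1+\sqrt{t_1}\,v_2,\;z_1+t_1z_2+\tfrac12\sqrt{t_1}\,[v_1,v_2],\;t_1t_2\bigr).
\]
If $(\mathbf e_i)$ and $(\mathbf f_\alpha)$ are orthonormal bases of $\fv$ and $\fz$, then its metric makes the left invariant vector fields $\sqrt t\,(\partial_{\mathbf e_i}+\frac12\partial_{[v,\mathbf e_i]})$, $t\partial_{\mathbf f_\alpha}$, $t\partial_t$ orthonormal. Denote the Euclidean gradients and Laplacians in the variables $v$ and $z$ by $\nabla_\fv,\nabla_\fz,\Delta_\fv,\Delta_\fz$, and set
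\[
\D f=\nabla_\fv f+\tfrac12J_{\nabla_\fz f}\,v,\qquad
\mathcal L=\Delta_\fv+\tfrac14\|v\|^2\Delta_\fz+\sum_{i=1}^n\partial_{\mathbf e_i}\partial_{[v,\mathbf e_i]}.
\]
Note that $\langle v,\D f\rangle=\langle v,\nabla_\fv f\rangle$. The Riemannian gradient and Laplacian are given by
\begin{align}
\|\nabla F\|^2&=t\|\D F\|^2+t^2\|\nabla_\fz F\|^2+(t\partial_tF)^2,\label{eq:grad}\\
\Delta F&=t\mathcal LF+t^2\Delta_\fz F+(t\partial_t)^2F-\kappa\, t\partial_tF.\label{eq:Lap}
\end{align}
These facts can be found in \cite[Sections 4.1 and 4.4]{BTV}, where the last coordinate is $\ln t$. The left translations
\[
T_{v_0,z_0}(v,z,t)=(-v_0,-z_0,1)(v,z,t)=\bigl(v-v_0,\;z-z_0+\tfrac12[v,v_0],\;t\bigr)
\]
form a group of isometries of $S$.

\section{Isoparametric functions of the form $G/t$\label{sec:reduction}}

Let $\mathfrak F$ be the set of functions $F=G/t$ on $S$, where $G(v,z,t)$ is a real polynomial with $G(v,z,0)\not\equiv0$. Let $\mathfrak F^*$ consist of those members of $\mathfrak F$ that are not functions of $t$ alone.

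\begin{maintheorem}[Csik\'os--Horv\'ath \cite{CH2}]\label{thm:main}
The isoparametric members of $\mathfrak F$ are exactly the functions $G/t$ with $G$ in the following list, where $c_1\ne0$ and $c_2$ are real numbers.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=8mm]
\item $G=\tilde G(t)$, where $\tilde G(0)\neq0$ and the derivative of $\tilde G(t)/t$ has no zero in $(0,\infty)$.
\item $G=c_1\|\Pi_\fw v-w_0\|^2+c_2t$, where $\fw\ne\{0\}$ is a subspace of $\fv$ and $w_0\in\fw$.
\item With $v_0\in\fv$, $z_0\in\fz$, $\lambda\ge0$, and an orthogonal decomposition $\fv=\fv_+\oplus\fv_-$ into submodules,
\[
G=c_1\Bigl(\bigl(t+\tfrac14\|v-v_0\|^2\bigr)^2+\bigl\|z-z_0+\tfrac12[v,v_0]\bigr\|^2+\lambda\bigl\langle v-v_0,(\Pi_{\fv_+}-\Pi_{\fv_-})(v-v_0)\bigr\rangle+4\lambda^2\Bigr)+c_2t.
\]
\end{enumerate}
\end{maintheorem}

We first dispose of type (i).

\begin{lemma}\label{lem:t}
A function $F=\phi(t)$ in $\mathfrak F$ is isoparametric if and only if $\phi'$ has no zero in $(0,\infty)$.
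\end{lemma}

\begin{proof}
Put $f(\tau)=\phi(e^\tau)$. By \eqref{eq:grad} and \eqref{eq:Lap}, the two conditions read
\[
(f')^2=b\circ f,\qquad f''-\kappa f'=a\circ f.
\]
If $f'$ has no zero, then $f$ has a smooth inverse, and these equations define smooth functions $a$ and $b$.

Conversely, suppose that they hold and that $f'(\tau_0)=0$. As $f$ is analytic and non-constant, the zeros of $f'$ are isolated, so differentiating the first equation gives $2f''=b'\circ f$ everywhere. Since $b'$ is locally Lipschitz, the solutions $f(\tau_0+\tau)$ and $f(\tau_0-\tau)$ of this equation coincide, having the same initial data. Thus $f$ is even about $\tau_0$, and $f'$ is odd. But $\kappa f'=f''-a\circ f$ is even and $\kappa>0$. Hence $f'\equiv0$, a contradiction.
\end{proof}

\begin{definition}
The functions $c_1F\circ T_{v_0,z_0}+c_2$ with $c_1\ne0$ are called \emph{equivalent} to $F$.
\end{definition}

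Equivalence preserves $\mathfrak F$, $\mathfrak F^*$, and the property of being isoparametric. Types (ii) and (iii) are precisely the functions equivalent to one of
\begin{align}
&\frac1t\|\Pi_\fw v\|^2, &&\fw\neq\{0\},\label{eq:model2}\\
&t+\frac12\|v\|^2+\frac1t\Bigl(\|z\|^2+\frac1{16}\|v\|^4+\langle v,Qv\rangle+4\lambda^2\Bigr), &&Q=\lambda(\Pi_{\fv_+}-\Pi_{\fv_-}),\label{eq:model3}
\end{align}
where $\lambda$ and $\fv_\pm$ are as in (iii). It remains to prove that these functions are isoparametric, and that every isoparametric $F\in\mathfrak F^*$ is equivalent to one of them.

\subsection{The scaling argument}
Write $x=(v,z)$. By a \emph{Laurent polynomial} we mean a polynomial in $x$, $t$, and $1/t$, regarded as a function on $S$. Fix a real number $\omega\ge0$, and let
\[
\sigma_s(x,t)=(s^\omega x,\,t/s),\qquad s\ge1.
\]
Composition with $\sigma_s$ multiplies a monomial of degree $i$ in $x$ and degree $j$ in $t$ by $s^{\omega i-j}$. We call $\omega i-j$ the \emph{weight} of the monomial. For a Laurent polynomial $P\ne0$, let $\nu(P)$ be the largest weight of its terms, and let $\hat P$ be the sum of the terms of that weight. Then
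\[
s^{-\nu(P)}P\circ\sigma_s\to\hat P\quad\text{pointwise as }s\to\infty.
\]
Every $F\in\mathfrak F$ has a term with $j=-1$, so $\nu(F)\ge1$.

\begin{lemma}\label{lem:leading}
Let $F\in\mathfrak F$, and let $P\neq0$ be a Laurent polynomial such that $P=\beta\circ F$ for some function $\beta$. Then $\hat P/|\hat F|^{\nu(P)/\nu(F)}$ is constant on each of the open sets $\{\hat F>0\}$ and $\{\hat F<0\}$ of $S$.
\end{lemma}

\begin{proof}
As $F$ can be replaced by $-F$, it suffices to consider the first set. Put $\gamma=\nu(P)/\nu(F)$, and let $\hat F(p)>0$. The continuous function $s\mapsto F(\sigma_sp)$ tends to $+\infty$. It therefore takes every large value $y$ at some $s=s(y)$, and $s(y)\to\infty$ as $y\to+\infty$. Hence
\[
\lim_{y\to+\infty}\frac{\beta(y)}{y^\gamma}=\lim_{s\to\infty}\frac{P(\sigma_sp)}{F(\sigma_sp)^\gamma}=\frac{\hat P(p)}{\hat F(p)^\gamma},
\]
and the left-hand side does not involve $p$.
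\end{proof}

\begin{proposition}\label{prop:closed}
Let $F\in\mathfrak F^*$. A Laurent polynomial $P$ that is a function of $F$ is a polynomial of $F$.
\end{proposition}

\begin{proof}
Suppose first that $P$ has a pole of order $k\ge1$ at $t=0$, and take $\omega=0$. Then $\nu(F)=1$ and $\nu(P)=k$. By Lemma \ref{lem:leading}, there is a constant $c$ such that $\hat P=c\hat F^k$ on a non-empty open set, and hence everywhere. So $P-cF^k$ is a function of $F$ whose pole has order less than $k$. Repeating this step, we may assume that $P=\beta\circ F$ has no pole. We show that $P$ is then constant.

If $P$ involves $x$, let $\omega$ be the minimum of $j/i$ over those terms of $P$ for which $i\ge1$. Then $\nu(P)=0$, and $\hat P$ is a non-constant polynomial. But Lemma \ref{lem:leading} makes $\hat P$ constant on a non-empty open set. This contradiction shows that $P=P(t)$.

Since $F\in\mathfrak F^*$, the values of $F$ on some hyperplane $t=t_0$ cover a non-empty open interval $I$. On $I$ we have $\beta=P(t_0)$. Thus $P$ is constant on the non-empty open set $F^{-1}(I)$, and so it is constant.
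\end{proof}

\subsection{The form of the two conditions}

\begin{corollary}\label{cor:ab}
If $F\in\mathfrak F^*$ is isoparametric, then there are constants $a_0,b_0,b_1$ such that
\[
\|\nabla F\|^2=F^2+b_1F+b_0,\qquad\Delta F=(\kappa+1)F+a_0.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:grad} and \eqref{eq:Lap}, both $\|\nabla F\|^2$ and $\Delta F$ are Laurent polynomials, so they are polynomials of $F$. If $C/t$ is the lowest term of $F$ in $t$, then the same formulae show that their lowest terms are $C^2/t^2$ and $(\kappa+1)C/t$. This determines the degrees and the leading coefficients of the two polynomials.
\end{proof}

Adding $b_1/2$ to $F$ removes the term $b_1F$. We call $F\in\mathfrak F$ \emph{normalized} if
\begin{equation}\label{eq:norm}
\|\nabla F\|^2=F^2+b_0
\end{equation}
for some constant $b_0$. Multiplication by a non-zero constant and composition with $T_{v_0,z_0}$ preserve this property.

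\section{Analysis of the transnormality condition\label{sec:trans}}

\begin{proposition}\label{prop:system}
A function $F\in\mathfrak F$ satisfies \eqref{eq:norm} if and only if
\begin{equation}\label{eq:ABC}
F=At+B(v)+\frac{C(v,z)}{t},
\end{equation}
where the constant $A$ and the polynomials $B$ and $C\neq0$ satisfy
\begin{align}
\|\nabla_\fv B\|^2&=2AB,\label{eq:T1}\\
2\langle\nabla_\fv B,\D C\rangle+\|\nabla_\fz C\|^2&=B^2+4AC+b_0,\label{eq:T2}\\
\|\D C\|^2&=2BC.\label{eq:T3}
\end{align}
\end{proposition}

\begin{proof}
Equations \eqref{eq:grad} and \eqref{eq:norm} imply $(t\partial_tF)^2\le F^2+b_0$. If $F$ had degree $r\ge2$ in $t$, then dividing by $t^{2r}$ and letting $t\to\infty$ would give $r^2\le1$. So $F=At+B+C/t$ with polynomials $A,B,C$ of $(v,z)$. For such a function, $F^2-(t\partial_tF)^2=(2At+B)(B+2C/t)$, and \eqref{eq:norm} is equivalent to
\[
t\|\D F\|^2+t^2\|\nabla_\fz F\|^2=2ABt+(B^2+4AC+b_0)+2BC/t.
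\]
For fixed $(v,z)$ and $t\to\infty$, the right-hand side is $O(t)$, hence so is each term on the left. This forces $\D A=0$ and $\nabla_\fz A=\nabla_\fz B=0$. Thus $A$ is constant and $B=B(v)$. Now $\D F=\nabla_\fv B+\D C/t$ and $t\nabla_\fz F=\nabla_\fz C$, so the equation splits into \eqref{eq:T1}--\eqref{eq:T3} according to the powers of $t$.
\end{proof}

The next lemma will be applied three times. Its computation also appears in \cite[Section 4]{CH2}.

\begin{lemma}\label{lem:proj}
If a polynomial $f$ on a Euclidean space satisfies $\|\nabla f\|^2=4f$, then $f(u)=\|\Pi(u-u_0)\|^2$ for a point $u_0$ and an orthogonal projection $\Pi$, possibly zero.
\end{lemma}

\begin{proof}
If $f$ has degree $k\ge1$, then $\|\nabla f\|^2$ has degree $2k-2$, so $k=2$. In any case, we can write $f(u)=\langle u,Lu\rangle-2\langle u,u_0\rangle+c$ with $L$ self-adjoint. The equation says that $f(u)=\|Lu-u_0\|^2$. Its quadratic and linear parts give $L^2=L$ and $Lu_0=u_0$.
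\end{proof}

\begin{proposition}\label{prop:A0}
A normalized function $F\in\mathfrak F^*$ with $A=0$ is equivalent to a function \eqref{eq:model2}.
\end{proposition}

\begin{proof}
By \eqref{eq:T1}, $B$ is constant. By \eqref{eq:T2}, the polynomial map $\nabla_\fz C$ is then bounded, so it is a constant vector $\zeta$. Therefore
\[
C=\langle\zeta,z\rangle+d(v),\qquad\D C=\nabla_\fv d+\tfrac12J_\zeta v
\]
for a polynomial $d$.

Suppose that $B=0$. Then $\D C=0$ by \eqref{eq:T3}. Taking the inner product with $v$ gives $\langle v,\nabla_\fv d\rangle=0$, so $d$ is constant. Consequently $J_\zeta=0$, and $\zeta=0$ because $n\ge1$. This contradicts $F\in\mathfrak F^*$.

Hence we can rescale $F$ so that $B=2$. By \eqref{eq:T3}, $4C=\|\D C\|^2$ does not depend on $z$, so $\|\nabla_\fv C\|^2=4C$. Lemma \ref{lem:proj} gives $C=\|\Pi_\fw(v-v_0)\|^2$, and $\fw\ne\{0\}$ since $C\neq0$.
\end{proof}

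\begin{proposition}\label{prop:A1}
A normalized function with $A\ne0$ is equivalent to a normalized function for which
\[
A=1,\qquad B=\tfrac12\|\Pi_\fw v\|^2,\qquad C(0,z)=\|\Pi_\fy z\|^2-\tfrac14b_0,
\]
where $\fw\le\fv$ and $\fy\le\fz$ are subspaces.
\end{proposition}

\begin{proof}
Rescale $F$ so that $A=1$. By \eqref{eq:T1}, Lemma \ref{lem:proj} applies to $2B$, and after a translation we have $B=\frac12\|\Pi_\fw v\|^2$. Both $B$ and $\nabla_\fv B$ now vanish at $v=0$, where \eqref{eq:T2} reduces to $\|\nabla_\fz C\|^2=4C+b_0$. So Lemma \ref{lem:proj} also applies to $z\mapsto C(0,z)+\frac14b_0$. A translation $T_{0,z_0}$, which changes neither $A$ nor $B$, completes the proof.
\end{proof}

\section{Adding the Laplace condition\label{sec:Laplace}}

For any function of the form \eqref{eq:ABC}, formula \eqref{eq:Lap} gives
\begin{equation}\label{eq:defect}
\Delta F-(\kappa+1)F=\bigl(\Delta_\fv B+\Delta_\fz C-2\kappa A\bigr)t+\mathcal LC-(\kappa+1)B.
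\end{equation}

\begin{lemma}\label{lem:full}
If the function in Proposition \ref{prop:A1} is isoparametric and belongs to $\mathfrak F^*$, then $\fw=\fv$ and $\fy=\fz$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:ab}, the coefficient of $t$ in \eqref{eq:defect} vanishes. At $v=0$, this says $\dim\fw+2\dim\fy=n+2m$.
\end{proof}

\begin{proposition}\label{prop:C}
Let $A=1$ and $B=\frac12\|v\|^2$, and let $C$ be a polynomial with $C(0,z)=\|z\|^2-\frac14b_0$. Then \eqref{eq:T1}--\eqref{eq:T3} hold if and only if $At+B+C/t$ is a function \eqref{eq:model3} with $b_0=-16\lambda^2$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:T1} holds in any case. Write
\[
C=\|z\|^2+\tfrac1{16}\|v\|^4-\tfrac14b_0+\langle v,Qv\rangle+R(v,z),
\]
where $Q$ is self-adjoint and $\langle v,Qv\rangle$ collects the terms of $C$ of degree $2$ in $v$ and degree $0$ in $z$. If a term of $R$ has degree $i$ in $v$ and degree $j$ in $z$, then $i\ge1$ and $(i,j)\ne(2,0)$. In particular, $i+2j\neq2$.

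Since $\langle\nabla_\fv B,\D C\rangle=\langle v,\nabla_\fv C\rangle$, equation \eqref{eq:T2} is equivalent to
\[
2\langle v,\nabla_\fv R\rangle+4\langle z,\nabla_\fz R\rangle-4R=-\|\nabla_\fz R\|^2 .
\]
The operator on the left multiplies each term of $R$ by the non-zero number $2(i+2j-2)$. Suppose that $R\ne0$, and let $i_0\ge1$ be the least degree in $v$ of its terms. Then the left-hand side has a term of degree $i_0$ in $v$, whereas all terms on the right have degree at least $2i_0$ in $v$. This is impossible, so \eqref{eq:T2} holds if and only if $R=0$.

For $R=0$, we have $\D C=\frac14\|v\|^2v+2Qv+J_zv$, whence
\[
\|\D C\|^2-2BC=4\|Qv\|^2+\tfrac14b_0\|v\|^2+4\langle Qv,J_zv\rangle
=\bigl\langle v,\bigl(4Q^2+\tfrac14b_0\Id+2(QJ_z-J_zQ)\bigr)v\bigr\rangle.
\]
The operator in the last expression is self-adjoint. Thus \eqref{eq:T3} holds if and only if $Q^2=-\frac1{16}b_0\Id$ and $Q$ commutes with every $J_z$. As $n\ge1$, this means exactly that $b_0=-16\lambda^2$ for some $\lambda\ge0$, and that $Q=\lambda(\Pi_{\fv_+}-\Pi_{\fv_-})$ for complementary orthogonal submodules $\fv_\pm$. These are the eigenspaces of $Q$ when $\lambda>0$, and we may take $\fv_+=\fv$ when $\lambda=0$.
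\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thm:main}]
Functions of $t$ alone are covered by Lemma \ref{lem:t}. Let $F\in\mathfrak F^*$ be isoparametric. By Corollary \ref{cor:ab}, we may assume that $F$ is normalized, so it has the form \eqref{eq:ABC}. If $A=0$, then $F$ is equivalent to a function \eqref{eq:model2} by Proposition \ref{prop:A0}. If $A\ne0$, then Proposition \ref{prop:A1}, Lemma \ref{lem:full}, and Proposition \ref{prop:C} show that it is equivalent to a function \eqref{eq:model3}.

For the converse, it suffices to check \eqref{eq:T1}--\eqref{eq:T3} and to see that \eqref{eq:defect} is constant. After the addition of $2$, the function \eqref{eq:model2} has $A=0$, $B=2$, and $C=\|\Pi_\fw v\|^2$. These satisfy \eqref{eq:T1}--\eqref{eq:T3} with $b_0=-4$, and \eqref{eq:defect} equals $2\dim\fw-2(\kappa+1)$. The function \eqref{eq:model3} satisfies \eqref{eq:T1}--\eqref{eq:T3} by Proposition \ref{prop:C}. For this function,
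\[
\Delta_\fv B+\Delta_\fz C=n+2m=2\kappa,\qquad
\mathcal LC=\tfrac{n+2}4\|v\|^2+2\tr Q+\tfrac m2\|v\|^2=(\kappa+1)B+2\tr Q,
\]
so \eqref{eq:defect} equals $2\tr Q$.
\end{proof}

\section{The degenerate case $\fv=\{0\}$\label{sec:degenerate}}

When $n=0$ and $m\ge1$, the space $S$ is the usual half-space model of the real hyperbolic space. The function $\langle\zeta,z\rangle/t$, where $\zeta\ne0$, is then isoparametric but is of none of the types (i)--(iii). The list has to be modified as follows.

\begin{proposition}
Let $n=0$ and $m\ge1$. The isoparametric members of $\mathfrak F$ are the functions of type \emph{(i)} and the functions $G/t$ with
\[
G=c_1\bigl(t^2+\|z\|^2\bigr)+\langle\zeta,z\rangle+c_2t+c_3,\qquad c_1,c_2,c_3\in\mathbb R,\quad\zeta\in\fz,\quad(c_1,\zeta)\ne(0,0).
\]
\end{proposition}

\begin{proof}
The assumption $n\ge1$ was needed only in Propositions \ref{prop:A0} and \ref{prop:C}, and we do not use them here. Let $F\in\mathfrak F^*$ be normalized. As $\D=0$ and $C\neq0$, the system \eqref{eq:T1}--\eqref{eq:T3} amounts to
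\[
B=0,\qquad\|\nabla_\fz C\|^2=4AC+b_0.
\]
By Corollary \ref{cor:ab} and \eqref{eq:defect}, $F$ is isoparametric exactly when $\Delta_\fz C=2mA$. For $A=0$, the solutions $C$ are the non-constant affine functions. For $A\neq0$, we rescale to $A=1$, and Lemma \ref{lem:proj} shows that the solutions are $C=\|z-z_0\|^2-\frac14b_0$, with arbitrary $z_0$ and $b_0$. Undoing the rescaling and the normalization gives the stated family.
\end{proof}

\end{document}
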